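# The timelike curvature-dimension condition is stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits of spacetimes satisfying the timelike curvature-dimension condition TCD of Cavalletti and Mondino were known to satisfy only a weaker condition, wTCD. We prove that wTCD and TCD are equivalent, with no non-branching assumption, so TCD is stable. We also prove stability under a convergence that controls only the time separation and the reference measure. The equivalence extends to Braun's Rényi-entropy conditions. The proofs adapt a recovery-sequence construction of Matthes and Söllner for flux-limited transport.

## 1. Introduction

### Previous results

Cavalletti and Mondino [5] introduced $\mathsf{TCD}^e_p(K,N)$ as a synthetic lower bound on timelike Ricci curvature. They showed that limits of such spaces satisfy $\mathsf{wTCD}^e_p(K,N)$, which tests fewer pairs of measures [5, Thm. 3.15]. They left full stability open [6, §2.2]. The obstruction is that timelike optimal couplings can converge to couplings that move mass along light rays.

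Later stability theorems also conclude only the weak condition:

- Braun [1] treats the Rényi versions, and Braun–McCann [3, Thm. 4.5] treat variable bounds.
- Mondino–Ryborz–Sämann [12, Thm. 2.28] treat $C^0$-limits of metrics.
- Ketterer [9, Thm. 5.1] treats $\ell$-convergence.

Braun [1, Thm. 3.35] proved that the weak and full conditions agree on timelike essentially non-branching spaces. That hypothesis may be lost in a limit, so his theorem does not give stability.

### Setting

A *spacetime* is a Polish space $X$ with a closed preorder $\le$, a locally finite Borel measure $m$, and a continuous function $\tau:X^2\to[0,\infty)$ such that:

- $\tau(x,y)=0$ unless $x\le y$;
- $\tau(x,z)\ge\tau(x,y)+\tau(y,z)$ for $x\le y\le z$;
- $J(C):=\{z: x\le z\le y\text{ for some }x,y\in C\}$ is compact whenever $C$ is compact.

This includes the globally hyperbolic measured Lorentzian geodesic spaces of [5]. Write $x\ll y$ if $\tau(x,y)>0$.

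We call $X$ *regular* if $x\le y\le z$ and $\tau(x,z)=\tau(x,y)+\tau(y,z)>0$ imply both ($x=y$ or $x\ll y$) and ($y=z$ or $y\ll z$). This holds in a geodesic space whose maximizing causal curves are each either timelike or null, as in [1, 12].

Fix $p\in(0,1)$, $K\in\mathbb R$ and $N\in(0,\infty)$. A coupling is *causal* if it is concentrated on $\{x\le y\}$, and *chronological* if it is concentrated on $\{x\ll y\}$. Let $\ell_p(\mu,\nu)$ be the supremum of $(\int\tau^p\,d\pi)^{1/p}$ over causal couplings $\pi$, with $\sup\emptyset=-\infty$. Maximizers are called *optimal*. An *$\ell_p$-geodesic* is a family $(\mu_t)_{t\in[0,1]}$ with $\ell_p(\mu_s,\mu_t)=(t-s)\ell_p(\mu_0,\mu_1)$ for $s<t$.

A compactly supported pair $(\mu,\nu)$ is *dualisable* if it has a chronological optimal coupling. It is *strongly dualisable* if, in addition, there is a measurable set $\Gamma\subset\{\tau>0\}\cap(\operatorname{supp}\mu\times\operatorname{supp}\nu)$ such that:

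- a causal coupling is optimal if and only if it is concentrated on $\Gamma$;
- $\sum_i\tau(x_{i+1},y_i)^p\le\sum_i\tau(x_i,y_i)^p$ for every finite cycle $(x_i,y_i)\in\Gamma$ with $x_{i+1}\le y_i$ for all $i$.

Put $\operatorname{Ent}(\rho m|m)=\int\rho\log\rho\,dm$, with value $+\infty$ on measures that are not absolutely continuous. Let $\mathcal D$ be the set of compactly supported probability measures of finite entropy.

The space satisfies $\mathsf{TCD}^e_p(K,N)$ if every dualisable pair in $\mathcal D$ admits a chronological optimal coupling $\pi$ and an $\ell_p$-geodesic along which $e(t)=\operatorname{Ent}(\mu_t|m)$ is semiconvex and
$$e''-\tfrac1N(e')^2\ge K\int\tau^2\,d\pi$$
in distributions. The condition $\mathsf{wTCD}^e_p(K,N)$ asks this only of strongly dualisable pairs.

We use the standard integrated form [7, §2]. Let $v''+\kappa v=0$ with $v(0)=0$ and $v'(0)=1$. Put $\sigma_\kappa^{(r)}=v(r)/v(1)$ if $v>0$ on $(0,1]$, and $\sigma_\kappa^{(r)}=+\infty$ otherwise. This is a continuous function of $(r,\kappa)\in(0,1)\times\mathbb R$ with values in $(0,\infty]$. With $u=\exp(-e/N)$ and $\kappa=\frac KN\int\tau^2d\pi$, the requirement on $e$ is equivalent to
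$$u((1-r)s+rt)\ \ge\ \sigma^{(1-r)}_{(t-s)^2\kappa}\,u(s)+\sigma^{(r)}_{(t-s)^2\kappa}\,u(t)\qquad(0\le s<t\le1,\ 0<r<1).\tag{1}$$

### Results

**Theorem A.** *On every spacetime, $\mathsf{wTCD}^e_p(K,N)$ is equivalent to $\mathsf{TCD}^e_p(K,N)$. Under either condition, for every chronological optimal coupling $\pi$ with marginals in $\mathcal D$, some $\ell_p$-geodesic between these marginals satisfies (1). If $X$ is regular, this geodesic is induced by an optimal dynamical plan on continuous timelike geodesics.*

**Theorem B.** *Let $X_j$ be spacetimes satisfying $\mathsf{wTCD}^e_{p_j}(K_j,N_j)$, where $(p_j,K_j,N_j)\to(p,K,N)$. A spacetime $X$ satisfies $\mathsf{TCD}^e_p(K,N)$ in each of the following cases.*

**(E)** *The spaces $X_j$ and $X$ are subspaces of a proper metric space $Y$, and:*

- *$m_j\to m$ as Radon measures, in duality with $C_c(Y)$;*
- *along every subsequence, $x_j\to x\in X$ and $y_j\to y\in X$ with $x_j,y_j\in X_j$ imply $\tau_j(x_j,y_j)\to\tau(x,y)$;*
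- *$\bigcup_jJ_j(B\cap X_j)$ is bounded for every bounded $B\subset Y$.*

**(I)** *The measures $m_j$ and $m$ are probabilities, and:*

- *for every $k$, the law of the matrix $(\tau_j(x_a,x_b))_{a,b\le k}$ under $m_j^{\otimes k}$ converges to the corresponding law for $X$;*
- *$m$-almost every $x$ is a limit of points $z\ll x$, and also of points $z\gg x$, with $z\in\operatorname{supp}m$.*

Case (E) contains the convergence of [5], so it answers the stability question. It also contains the $C^0$-convergence of [12], where locally uniform convergence of $\tau_j$ is proved. Case (I) is the intrinsic convergence of Braun–Sämann [4], with a mild condition on the limit.

Theorem C, in Section 6, gives the equivalence for the Rényi conditions.

**Scope.** Some formulations require geodesics to be induced by plans on continuous curves. Theorems A and B cover these when $X$ is regular; the $X_j$ need not be. We do not claim path continuity without regularity. Some formulations also allow non-compact supports. Section 7 covers these under a moment condition.

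### Method

Matthes and Söllner [10] construct recovery sequences for a transport cost that is infinite beyond the speed of light. They cut a plan into pieces and a remainder of small mass, and translate the target end of each piece inward. They then prove that the target marginals converge strongly, so that their energies converge.

A spacetime has no translations. We instead slide the target end of each piece inward along a geodesic supplied by the curvature bound. After any such move, *all* optimal couplings have the same law of proper time (Lemma 3). This makes the weak condition applicable, and it keeps mass off the light cone when the move is undone.

We also borrow the equality-case analysis of displacement interpolation [15, Ch. 7], cf. [11]. Selecting geodesics by an extremal property follows [13, 2]. Transferring measures by Markov kernels follows [14], and restricting to the chronological part of a coupling follows [5]. The use of random landmarks follows [8].

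## 2. Flows

Until Section 7, endpoint measures have compact support.

A *flow* from $\mu$ to $\nu$ is an $X$-valued process $(Z_t)_{t\in[0,1]}$ such that the law of $(Z_0,Z_1)$ is a chronological optimal coupling of $\mu,\nu$ and, with $L=\tau(Z_0,Z_1)$,
$$\tau(Z_s,Z_t)=(t-s)L\quad\text{a.s., for each }s<t.\tag{2}$$
Its *speed law* is the law of $L$. We write $\mu_t$ for the law of $Z_t$, and set
$$u_Z(t)=\exp(-\operatorname{Ent}(\mu_t|m)/N),\qquad \kappa_Z=K\,\mathbb E[L^2]/N.$$
A flow with endpoints in $\mathcal D$ is *good* if $u_Z$ and $\kappa_Z$ satisfy (1) for $(s,t)=(0,1)$.

If a compact set $C$ contains both endpoint supports, then $Z_t\in J(C)$, so $u_Z\le m(J(C))^{1/N}$. In particular, the coefficients $\sigma_{\kappa_Z}$ of a good flow are finite.

**Restrictions and mixtures.** Normalized restrictions of optimal couplings are optimal. Hence conditioning a flow on an event of positive probability gives a flow. If $\pi=\sum a_i\pi^i$ is optimal and $Z^i$ is a flow between the marginals of $\pi^i$, then the mixture of the $Z^i$ with weights $a_i$ is a flow, because its cost is at least that of $\pi$.

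**Limits.** We identify a process with its finite-dimensional laws, and use the product of the narrow topologies. By the theorems of Prokhorov, Tychonoff and Kolmogorov, a family of processes whose time-$t$ laws are tight for each $t$ is relatively compact. Each finite-dimensional law of a cluster point of a sequence is a subsequential limit. Three facts will be used repeatedly:

- Condition (2) is closed.
- On processes with values in a fixed compact set, $Z\mapsto u_Z(t)$ is upper semicontinuous.
- If $\pi$ is a chronological optimal coupling of $\mu,\nu$, every process satisfying (2) with endpoint laws $\mu,\nu$ and speed law $\tau_\#\pi$ is a flow.

In particular, the flows with prescribed endpoint laws and speed law form a compact set.

**Entropy.** Relative entropy with respect to a probability $n$ is nonnegative, convex and narrowly lower semicontinuous. It does not increase when a Markov kernel is applied to both arguments. Moreover,
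$$\alpha(B)\log\frac1{n(B)}\le\operatorname{Ent}(\alpha|n)+\log2,\tag{3}$$
and, for probabilities $\alpha'\le\alpha/a$ with $0<a\le1$,
$$a\operatorname{Ent}(\alpha'|n)\le\operatorname{Ent}(\alpha|n)-a\log a-(1-a)\log(1-a).\tag{4}$$
Inequality (3) follows from the variational formula for entropy. Inequality (4) follows from superadditivity of $r\log r$.

**Lemma 1.** *Let $\ell=\ell_p(\mu,\nu)$ be finite, and let $h_1,\dots,h_k>0$ have sum $1$. Suppose $A_0,\dots,A_k$ are random points such that $(A_0,A_k)$ is a causal coupling of $\mu,\nu$, and*
$$\tau(A_0,A_k)\ge\sum_i\tau(A_{i-1},A_i)\ \text{ a.s.},\qquad \mathbb E\,\tau(A_{i-1},A_i)^p\ge(h_i\ell)^p.$$
*Then $(A_0,A_k)$ is optimal, and $\tau(A_{i-1},A_i)=h_i\,\tau(A_0,A_k)$ a.s. If also $A_0\le\dots\le A_k$, then $\tau(A_i,A_l)=(h_{i+1}+\dots+h_l)\,\tau(A_0,A_k)$ a.s. for $i<l$.*

*Proof.* With $v_i=\tau(A_{i-1},A_i)/h_i$,
$$\ell^p\ge\mathbb E\,\tau(A_0,A_k)^p\ge\mathbb E\Big(\sum h_iv_i\Big)^p\ge\sum h_i\,\mathbb Ev_i^p\ge\ell^p.$$
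So equality holds throughout, and strict concavity gives $v_1=\dots=v_k=\tau(A_0,A_k)$. In the last assertion, the reverse triangle inequality gives "$\ge$", and a strict inequality would make $\tau(A_0,A_k)$ too large. ∎

**Lemma 2.** *(a) Every $\ell_p$-geodesic joining a strongly dualisable pair is the family of marginals of a flow.*

*(b) If $X$ is regular, every flow has a modification whose paths are continuous and satisfy (2) for all $s<t$.*

*Proof.* (a) All $\mu_t$ are supported in one compact set $J(C)$. For a finite set of times containing $0$ and $1$, glue optimal couplings of consecutive marginals. At all other times use independent variables with laws $\mu_t$. By Lemma 1, the endpoint coupling is optimal and (2) holds at the chosen times. Take a cluster point as the finite set increases. Its endpoint coupling is optimal, hence chronological.

(b) Let $\{0,1\}\subset T\subset[0,1]$, and let $\gamma:T\to J(C)$ satisfy $\tau(\gamma_s,\gamma_t)=(t-s)L$ with $L>0$. We claim that $\gamma$ is uniformly continuous. Suppose $s_k<t_k$ both tend to $r$, with $\gamma_{s_k}\to x$ and $\gamma_{t_k}\to y$. Then $\gamma_0\le x\le y\le\gamma_1$, and
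$$\tau(x,y)=0,\qquad\tau(\gamma_0,x)=\tau(\gamma_0,y)=rL,\qquad\tau(x,\gamma_1)=\tau(y,\gamma_1)=(1-r)L.$$
Regularity gives $x=y$, which proves the claim.

So almost surely $Z$ extends continuously from the rational times. Applying the claim to the rationals together with $t$ shows that this extension equals $Z_t$ a.s. ∎

## 3. Moving an endpoint inward

Call $(s,t)$ *proper* if $0\le s<t\le1$ and $(s,t)\ne(0,1)$.

Theorem B requires a weak substitute for causality. Given $S\subset X$, call a coupling *$S$-causal* if, for almost every $(x,y)$ and all $z\in S$,
$$y\ll z\ \Rightarrow\ \tau(x,z)\ge\tau(x,y)+\tau(y,z),\qquad z\ll x\ \Rightarrow\ \tau(z,y)\ge\tau(z,x)+\tau(x,y).$$
Causal couplings are $X$-causal.

**Lemma 3.** *Let $Z$ be a flow with $Z_0,Z_1\in S$ a.s., and let $(s,t)$ be proper. Let $\pi'$ be an $S$-causal coupling of $\mu_s,\mu_t$ with $\int\tau^pd\pi'\ge(t-s)^p\,\mathbb EL^p$. Then $\tau_\#\pi'$ is the law of $(t-s)L$. In particular, $\pi'$ is chronological.*

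*Proof.* By time reversal, assume $t<1$. Glue the law of $(Z_0,Z_s)$, the coupling $\pi'$, and the law of $(Z_t,Z_1)$ to obtain $(A_0,A_1,A_2,A_3)$. Since $A_2\ll A_3\in S$ and $A_0\le A_1$,
$$\tau(A_0,A_3)\ge\tau(A_0,A_1)+\tau(A_1,A_2)+\tau(A_2,A_3)>0.$$
Apply Lemma 1, omitting the first link if $s=0$. It shows that $(A_0,A_3)$ is optimal and that, with $l=\tau(A_0,A_3)$,
$$\tau(A_0,A_1)=sl,\qquad\tau(A_1,A_2)=(t-s)l,\qquad\tau(A_2,A_3)=(1-t)l.\tag{5}$$
The last identity shows that $l$ has the law of $L$. ∎

It follows that the marginals of a flow form an $\ell_p$-geodesic, and that every segment of a flow, rescaled in time, is a flow.

**Splicing.** Let $(s,t)$ be proper, and let $W$ be any flow from $\mu_s$ to $\mu_t$. Rescale $W$ to $[s,t]$, and glue it to $Z|_{[0,s]}$ and $Z|_{[t,1]}$, conditionally independently given the junction points. Lemma 1, applied to finite sets of times, shows that the resulting process satisfies (2) and has an optimal endpoint coupling. Its speed equals that of a retained part of $Z$. Hence *it is a flow with the same endpoint laws and speed law as $Z$.*

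**Lemma 4.** *If $Z$ is a flow and $(s,t)$ is proper, then $(\mu_s,\mu_t)$ is strongly dualisable.*

*Proof.* Again assume $t<1$. Let $(\pi_k)_{k\ge1}$ be narrowly dense in the set of optimal couplings of $\mu_s,\mu_t$. Put
$$\pi^*=\sum_k2^{-k}\pi_k,\qquad\Gamma=\operatorname{supp}\pi^*\cap\{\tau>0\}.$$
Then $\pi^*$ is optimal. By density and Lemma 3, every optimal coupling is concentrated on $\Gamma$.

Perform the gluing of Lemma 3 with $\pi'=\pi^*$. Let $\bar\pi$ be the law of $(A_0,A_3)$, which is optimal. By compactness, each $(x,y)\in\Gamma$ extends to a chain $a\le x\le y\le b$ satisfying (5), with $(a,b)\in\operatorname{supp}\bar\pi$ and $l=\tau(a,b)>0$.

Take a cycle $(x_i,y_i)\in\Gamma$ with $x_{i+1}\le y_i$, choose such extensions, and put $v_i=\tau(x_{i+1},y_i)/(t-s)$. Then
$$\tau(a_{i+1},b_i)\ge sl_{i+1}+(t-s)v_i+(1-t)l_i>0.$$

We claim that $\sum l_i^p\ge\sum\tau(a_{i+1},b_i)^p$. Suppose not. Let $\eta_i$ be the normalized restriction of $\bar\pi$ to a small neighbourhood of $(a_i,b_i)$, with marginals $\alpha_i,\beta_i$. Because $\{\tau>0\}$ is open, $\alpha_{i+1}\otimes\beta_i$ is causal. For small $\varepsilon>0$, the measure $\bar\pi+\varepsilon\sum(\alpha_{i+1}\otimes\beta_i-\eta_i)$ is then a causal coupling of larger cost, a contradiction.

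By the claim and concavity,
$$\sum l_i^p\ge\sum\big(sl_{i+1}+(t-s)v_i+(1-t)l_i\big)^p\ge(1-t+s)\sum l_i^p+(t-s)\sum v_i^p.\tag{6}$$
Thus $\sum v_i^p\le\sum l_i^p$, which is the required cycle inequality.

For a two-cycle with $y_1=y_2$, we have $v_1=l_2$ and $v_2=l_1$, so (6) is an equality. Strict concavity gives $l_1=l_2$. Hence $\tau(x,y)$ depends only on $y$ for $(x,y)\in\Gamma$. Every coupling concentrated on $\Gamma$ therefore has the same cost as $\pi^*$, and is optimal. ∎

## 4. Proof of Theorem A

Consider the following two properties of a spacetime.

**(P1)** If $\mu,\nu\in\mathcal D$ and $\tau>0$ on $\operatorname{supp}\mu\times\operatorname{supp}\nu$, then some flow from $\mu$ to $\nu$ has finite entropy at time $1/2$.

**(P2)** If $Z$ is a flow, $(s,t)$ is proper, and $\mu_0,\mu_s,\mu_t,\mu_1\in\mathcal D$, then some good flow joins $\mu_s$ to $\mu_t$.

**Proposition 5.** *Assume (P1) and (P2). For every chronological optimal coupling $\pi$ with marginals in $\mathcal D$, some flow between these marginals has speed law $\tau_\#\pi$ and satisfies (1).*

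*Proof.* **Step 1: moving inward and back.** We show that if a flow $Z$ has finite entropy at times $0,\frac12,1$, then some good flow has the same endpoint laws and speed law.

Put $\kappa=\kappa_Z$. By (P2) and splicing, we may assume that the segment of $Z$ on $[\frac12,1]$ is good. Writing $u=u_Z$, we then have
$$u(t)\ge\sigma_{\kappa/4}^{(2t-1)}u(1)>0\quad(\tfrac12<t<1),\qquad\text{so}\qquad\liminf_{t\uparrow1}u(t)\ge u(1).$$
Choose $t_k\in(\frac12,1)$ with $t_k\uparrow1$. Use (P2) again to splice in a good flow on $[0,t_k]$. The resulting flows $Z^k$ all have the original endpoint laws and speed law, and
$$u_{Z^k}(r)\ge\sigma^{(1-r/t_k)}_{t_k^2\kappa}\,u(0)+\sigma^{(r/t_k)}_{t_k^2\kappa}\,u(t_k)\qquad(0<r<t_k).$$
By upper semicontinuity, every cluster point is good.

**Step 2: cutting the coupling into pieces.** We construct a good flow between the marginals of $\pi$ with speed law $\tau_\#\pi$.

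For large $k$, let $\pi_k$ be $\pi$ conditioned on $\{\tau\ge1/k\}$. Cover its support by finitely many closed rectangles on each of which $\tau$ is positive and oscillates by at most $1/k$. Write $\pi_k=\sum a_i\pi^i$, with $\pi^i$ a probability concentrated on the $i$-th rectangle.

The marginals of $\pi^i$ are bounded by multiples of those of $\pi$, so they lie in $\mathcal D$. Join them by the flows given by (P1), and form the mixture. This is a flow between the marginals of $\pi_k$. By convexity it has finite entropy at time $1/2$. Step 1 replaces it by a good flow $Z^k$ with the same endpoint laws and speed law.

The endpoint laws of $Z^k$ converge to the marginals of $\pi$. By the oscillation bound, the speed laws converge to $\tau_\#\pi$. Apply (4) with $n$ a normalized restriction of $m$ to a large compact set. It shows that the upper limits of the endpoint entropies are at most the entropies of the marginals of $\pi$. Any cluster point of $(Z^k)$ is therefore the required good flow.

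**Step 3: all subintervals.** Let $\mathcal F$ be the compact set of flows between the marginals of $\pi$ with speed law $\tau_\#\pi$. Order the profiles $u_Z$, $Z\in\mathcal F$, pointwise. The sets $\{Z\in\mathcal F:u_Z\ge v\}$ are closed, so every chain of profiles has an upper bound. By Zorn's lemma, there is a maximal profile $u=u_Z$ above the profile of the good flow from Step 2. In particular, $u>0$, and $\sigma_\kappa$ is finite for $\kappa=\kappa_Z$.

The function $u$ is upper semicontinuous on $(0,1)$. Otherwise there are $t_k\to t\in(0,1)$ with $\lim u(t_k)>u(t)$. Replace the single variable $Z_t$ by $Z_{t_k}$, and take a cluster point of these processes. It satisfies (2), so it belongs to $\mathcal F$. Its profile equals $u$ away from $t$ and is larger at $t$, contradicting maximality.

Suppose now that (1) fails on some interval $[s,t]$. Let $w$ solve $w''+\kappa w=0$ with $w(s)=u(s)$ and $w(t)=u(t)$. The set $\{r\in(s,t):u(r)<w(r)\}$ is open and nonempty. Let $(s',t')$ be one of its components. Then $u\ge w$ at $s'$ and $t'$.

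Apply Step 2 to the law of $(Z_{s'},Z_{t'})$, and splice the resulting good flow into $Z$. If $(s',t')=(0,1)$, replace $Z$ altogether. The new flow lies in $\mathcal F$. Its profile equals $u$ outside $(s',t')$, and is at least $w>u$ inside. This again contradicts maximality. ∎

*Proof of Theorem A.* Assume $\mathsf{wTCD}^e_p(K,N)$.

A pair as in (P1) is strongly dualisable. Indeed, all its couplings are chronological, and the contact set of a pair of continuous Kantorovich potentials serves as $\Gamma$. Thus wTCD and Lemma 2(a) give (P1).

A pair as in (P2) is strongly dualisable by Lemma 4. The geodesic given by wTCD is represented by a flow, by Lemma 2(a). All optimal couplings of this pair have the same value of $\int\tau^2$ by Lemma 3, so that flow is good. This gives (P2).

Proposition 5 and Lemma 2(b) now give all the assertions. The implication from TCD to wTCD is trivial. ∎

## 5. Proof of Theorem B

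The *distortion* of $R\subset X_j\times X$ is the supremum of $|\tau_j(x',y')-\tau(x,y)|$ over $(x',x),(y',y)\in R$. We prove stability under the following hypothesis, which does not require the causal relations to converge.

**(C)** For every compact $C\subset X$ with $m(C)>0$, there are a probability $n$ on $X$ and, for large $j$, probabilities $n_j$ on $X_j$, couplings $q_j$ of $n_j$ and $n$, and compact sets $R_j\subset X_j\times X$ such that:

1. $q_j(R_j)\to1$, and the distortion $\varepsilon_j$ of $R_j$ tends to $0$;
2. $n$ is a positive multiple of $m$ on $J(C)$;
3. $n_j$ is a positive multiple of $m_j$ on $J_j(C_j)$, where $C_j$ is the compact set $\{x':(x',x)\in R_j\text{ for some }x\in C\}$.

**Proposition 6.** *The conclusion of Theorem B holds under (C).*

*Proof.* By Proposition 5, it suffices to join each pair $(\mu,\nu)$ occurring in (P1) or (P2) by a good flow. Let $\pi$ be a chronological optimal coupling of this pair. Choose a compact $C$ containing both supports and, in case (P2), the supports of the endpoint laws of $Z$. Take the objects given by (C).

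Multiplying a reference measure by a constant multiplies $u$ by a constant. We may therefore test goodness using $n$ and $n_j$, for flows with endpoints in $C$ and $C_j$ respectively.

**Step 1: transfer to $X_j$.** Let $(A,B)$ have law $\pi$. Draw $A'$ from $A$, and $B'$ from $B$, using the kernel $q_j(dx'|x)$. The law of $(A',A)$ has entropy $\operatorname{Ent}(\mu|n)$ relative to $q_j$, and similarly for $(B',B)$. By (3), the event
$$G_j=\{(A',A)\in R_j,\ (B',B)\in R_j,\ \tau(A,B)>\varepsilon_j\}$$
has probability tending to $1$. Conditioned on $G_j$, the pair $(A',B')$ is a chronological coupling of two measures on $C_j$. Its $p_j$-cost tends to $\int\tau^pd\pi$.

Choose a $p_j$-optimal coupling of these two measures. Glue it to the laws of $(A',A)$ and $(B',B)$ conditioned on $G_j$. This gives $(A_j,A'_j,B'_j,B_j)$ such that $(A'_j,B'_j)$ is optimal and $(A'_j,A_j),(B'_j,B_j)\in R_j$.

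Pass to a subsequence along which $(A_j,B_j)$ converges in law to a coupling $\hat\pi$ of $\mu,\nu$. The distortion bound gives
$$\operatorname{law}\tau_j(A'_j,B'_j)\to\lambda:=\tau_\#\hat\pi,\qquad\int\tau^pd\hat\pi\ge\int\tau^pd\pi.\tag{7}$$
Monotonicity of entropy under kernels and (4) give
$$\limsup_j\operatorname{Ent}(\operatorname{law}A'_j|n_j)\le\operatorname{Ent}(\mu|n),\qquad\limsup_j\operatorname{Ent}(\operatorname{law}B'_j|n_j)\le\operatorname{Ent}(\nu|n).\tag{8}$$

**Step 2: $\hat\pi$ is chronological.** In case (P1) this is automatic. In case (P2), put $S=\operatorname{supp}n$. Then $Z_0,Z_1\in S$ a.s., by absolute continuity.

Each $z\in S$ is a limit of points $z_j$ with $(z'_j,z_j)\in R_j$ for some $z'_j$. Each $(x,y)\in\operatorname{supp}\hat\pi$ is a limit of pairs $(x_j,y_j)$ with $(x'_j,x_j),(y'_j,y_j)\in R_j$ for some $x'_j\le y'_j$. If $y\ll z$, then $y'_j\ll z'_j$ for large $j$, so
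$$\tau_j(x'_j,z'_j)\ge\tau_j(x'_j,y'_j)+\tau_j(y'_j,z'_j).$$
This inequality passes to the limit. The case $z\ll x$ is symmetric. Thus $\hat\pi$ is $S$-causal, and Lemma 3 shows that it is chronological.

In both cases, (7) now shows that $\hat\pi$ is optimal.

**Step 3: transfer back.** Since $\lambda((0,\infty))=1$, the event $\{A'_j\ll B'_j\}$ has probability tending to $1$. Condition on it, keeping the notation. The coupling $(A'_j,B'_j)$ is now chronological and optimal. The convergence to $\hat\pi$, (7) and (8) still hold.

The proof of Theorem A shows that Proposition 5 applies in $X_j$. It gives a good flow $W^j$ between the laws of $A'_j$ and $B'_j$, whose speed law is that of $\tau_j(A'_j,B'_j)$. These speeds are uniformly bounded, so $\kappa_{W^j}\to\kappa:=\frac KN\int r^2d\lambda(r)$. By (8), for $0<t<1$,
$$\liminf_j e^{-\operatorname{Ent}(\operatorname{law}W^j_t|n_j)/N_j}\ \ge\ \sigma_\kappa^{(1-t)}e^{-\operatorname{Ent}(\mu|n)/N}+\sigma_\kappa^{(t)}e^{-\operatorname{Ent}(\nu|n)/N}.\tag{9}$$
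In particular, for each fixed $t$ these entropies are bounded for large $j$.

Draw $Y^j_t\in X$ from $W^j_t$, conditionally independently for different $t$. For $0<t<1$ use the kernel $q_j(dx|x')$. At $t=0$ use the law of $A_j$ given $A'_j$, and at $t=1$ use the law of $B_j$ given $B'_j$.

By (3), for each $t$ we have $(W^j_t,Y^j_t)\in R_j$ with probability tending to $1$. For $0<t<1$ we also have
$$\operatorname{Ent}(\operatorname{law}Y^j_t|n)\le\operatorname{Ent}(\operatorname{law}W^j_t|n_j),\tag{10}$$
so these laws are tight, again by (3). The endpoint laws converge to $\mu$ and $\nu$.

Let $Y$ be a cluster point of $(Y^j)$. By the distortion bound, it satisfies (2) and has speed law $\lambda$. It is therefore a flow from $\mu$ to $\nu$. By (9), (10) and lower semicontinuity of entropy, it is good. ∎

The next lemma completes the proof of Theorem B.

**Lemma 7.** *Each of (E) and (I) implies (C).*

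*Proof.* Once $n$ and $n_j$ are fixed, it suffices to find, for each $\varepsilon>0$ and all large $j$, a coupling $q_j$ and a Borel set $R_j$ of mass greater than $1-3\varepsilon$ and distortion at most $2\varepsilon$, satisfying condition 3. Inner regularity and a diagonal argument then give (C).

**Case (E).** Let $B$ be the $1$-neighbourhood of $C$ in $Y$. Choose $f\in C_c(Y;[0,1])$ equal to $1$ on $J(C)$ and on all the sets $J_j(B\cap X_j)$. Let $n_j$ and $n$ be the normalizations of $fm_j$ and $fm$. Then $n_j\to n$ narrowly, so there are couplings $q_j$ under which $d(x',x)\to0$ in probability.

Choose a compact $E\subset X$ with $n(E)>1-\varepsilon$. By compactness and the hypothesis on $\tau_j$, there is $\delta\in(0,1)$ such that
$$R_j=\{(x',x):x\in E,\ d(x',x)\le\delta\}$$
has distortion at most $\varepsilon$ for large $j$. Its mass exceeds $1-2\varepsilon$ for large $j$, and $C_j\subset B$.

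**Case (I).** Take $n_j=m_j$ and $n=m$. Choose a compact $E\subset X$ with $m(E)>1-\varepsilon$. For $\mathbf z\in X^k$, put
$$\Phi_{\mathbf z}(x)=\big(\tau(z_a,x),\tau(x,z_a)\big)_{a\le k}\in\mathbb R^{2k},$$
and use the same notation in $X_j$. Say that $x$ is *bracketed* by $\mathbf z$ if, for some $a$ and $b$,
$$\tau(z_a,x)>\delta,\qquad\tau(x,z_b)>\delta,\qquad\sup_{y\in E}|\tau(z_c,y)-\tau(x,y)|<\varepsilon\quad(c=a,b).$$
An infinite independent sample from $m$ is a.s. dense in $\operatorname{supp}m$. Hence we can fix $k$ and $\delta\in(0,\varepsilon)$ such that $x$ is bracketed with probability greater than $1-\varepsilon$ when $(\mathbf z,x)$ has law $m^{\otimes(k+1)}$.

Let $\mathbf z'$ have law $m_j^{\otimes k}$. The random measures $\xi_j=(\Phi_{\mathbf z'})_\#m_j$ converge in law to $\xi=(\Phi_{\mathbf z})_\#m$. Indeed, (I) gives convergence of all moments $\mathbb E\prod_{i\le r}\int g_i\,d\xi_j$ with $g_i\in C_b(\mathbb R^{2k})$. The case $r=1$ gives tightness, and the moments determine the limit.

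Fix $\mathbf z$ that brackets a set of mass greater than $1-\varepsilon$, and for which $(\Phi_{\mathbf z})_\#m$ lies in the support of the law of $\xi$. There are then deterministic $\mathbf z'=\mathbf z'(j)\in X_j^k$ with $(\Phi_{\mathbf z'})_\#m_j\to(\Phi_{\mathbf z})_\#m$. So we can couple $m_j$ and $m$ in such a way that $\Phi_{\mathbf z'}(x')-\Phi_{\mathbf z}(x)\to0$ in probability. The set
$$R_j=\{(x',x):x\in E\text{ is bracketed},\ |\Phi_{\mathbf z'}(x')-\Phi_{\mathbf z}(x)|_\infty<\delta\}$$
has mass greater than $1-3\varepsilon$ for large $j$.

Let $(x',x),(y',y)\in R_j$, and let $z_a,z_b$ bracket $x$. Then $z'_a\ll x'\ll z'_b$, so
$$\tau_j(z'_b,y')\le\tau_j(x',y')\le\tau_j(z'_a,y').$$
Both outer terms are within $\delta+\varepsilon\le2\varepsilon$ of $\tau(x,y)$. ∎

## 6. The Rényi conditions

Let $X$ be regular and $N>1$. For $M\ge N$, put $H_M(\mu)=\int\rho^{1-1/M}dm$, where $\rho m$ is the absolutely continuous part of $\mu$. This functional is narrowly upper semicontinuous on probabilities supported in a fixed compact set [15, Thm. 29.20]. Fix one of the two families of coefficients
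$$c_M^{(t)}(\theta)=t^{1/M}\big(\sigma^{(t)}_{K\theta^2/(M-1)}\big)^{1-1/M}\qquad\text{or}\qquad c_M^{(t)}(\theta)=\sigma^{(t)}_{K\theta^2/M}.$$

These define Braun's conditions $\mathsf{TCD}_p(K,N)$ and $\mathsf{TCD}^*_p(K,N)$, respectively [1]. Each requires that every compactly supported dualisable pair $(\rho_0m,\rho_1m)$ admit a flow and a chronological optimal coupling $\pi$ such that
$$H_M(\mu_t)\ge\int\Big[c_M^{(1-t)}(\tau)\,\rho_0(x)^{-1/M}+c_M^{(t)}(\tau)\,\rho_1(y)^{-1/M}\Big]d\pi(x,y)\tag{11}$$
for all $0<t<1$ and $M\ge N$. The weak versions test only strongly dualisable pairs.

Braun uses plans on proper-time reparametrizations of Lipschitz timelike geodesics. In his setting these are the same as flows. Lemma 2(b) gives continuous paths, and these have finite length in a geodesic, non-totally imprisoning space.

**Theorem C.** *On a regular spacetime, and for $N>1$, each of $\mathsf{TCD}_p(K,N)$ and $\mathsf{TCD}^*_p(K,N)$ is equivalent to its weak version.*

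Braun [1] proved that, within his class of regular spaces, Cavalletti–Mondino limits of spaces satisfying either condition satisfy its weak version. By Theorem C, both conditions are therefore stable.

*Proof.* Assume the weak condition. Let $\pi$ be a chronological optimal coupling of compactly supported measures $\mu_0=\rho_0m$ and $\mu_1=\rho_1m$.

**Step 1: strong convergence of the target marginal.** Cover $\{\tau>0\}$ by countably many closed rectangles on which $\tau>0$, and decompose $\pi=\sum a_i\pi^i$ accordingly. The marginals of each piece are strongly dualisable, so a flow satisfying (11) joins them.

Fix one piece. Write $\nu_t$ for the marginals of its flow, and $f_t$ for the densities of their absolutely continuous parts. As $t\uparrow1$, Lemma 2(b) gives $\nu_t\to\nu_1$ narrowly. Inequality (11) and Fatou's lemma give $\liminf H_N(\nu_t)\ge H_N(\nu_1)$. Put $\phi(r)=r^{1-1/N}$. Upper semicontinuity, applied to $(\nu_t+\nu_1)/2$, then yields
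$$0\le\int\Big[\phi\Big(\frac{f_t+f_1}2\Big)-\frac{\phi(f_t)+\phi(f_1)}2\Big]dm\longrightarrow0.$$
For fixed $b\ge0$, the function $r\mapsto\phi(\frac{r+b}2)-\frac12(\phi(r)+\phi(b))$ vanishes at $b$ and increases strictly as $r$ moves away from $b$. So every sequence $t\uparrow1$ has a subsequence along which $f_t\to f_1$ a.e. Hence $\int(f_1-f_t)_+\,dm\to0$, which means that $\nu_t\to\nu_1$ in total variation.

Let $Z$ be the mixture of these flows. It is a flow from $\mu_0$ to $\mu_1$, and its marginals satisfy $\mu_t\to\mu_1$ in total variation.

**Step 2: moving inward and back.** Choose $t_k\uparrow1$. Let $G_k$ be the event that $Z_{t_k}$ avoids an $m$-null set carrying the singular part of $\mu_{t_k}$. Then $\mathbb P(G_k)\to1$. The laws of $Z_0$ and $Z_{t_k}$ given $G_k$ have densities $\rho_{0,k}\to\rho_0$ and $\rho_{1,k}\to\rho_1$ in $L^1(m)$.

By Lemma 4, these two laws are strongly dualisable. The weak condition gives a flow $W^k$ and an optimal coupling $\pi_k$ satisfying (11). By Lemma 3, both $\tau_\#\pi_k$ and the speed law of $W^k$ equal the law of $t_kL$ given $G_k$. These laws converge to the law of $L$.

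Pass to a subsequence with $\pi_k\to\pi_\infty$, and take a cluster point $W$ of $(W^k)$. Then $W$ is a flow from $\mu_0$ to $\mu_1$, and $\pi_\infty$ is chronological and optimal.

It remains to pass to the limit in (11). The left side is upper semicontinuous. For the first term on the right, fix $\Lambda>0$ and set
$$c=\Lambda\wedge c_M^{(1-t)}(\tau),\qquad g_k=\Lambda\wedge\rho_{0,k}^{-1/M},\qquad g=\Lambda\wedge\rho_0^{-1/M}.$$
The function $c$ is bounded and continuous, and $L^1$ convergence gives $\int|g_k-g|\,\rho_{0,k}\,dm\to0$. Approximate $g$ in $L^1(\mu_0)$ by bounded continuous functions. Since the first marginals of $\pi_k$ converge in total variation, it follows that
$$\int c\,g_k(x)\,d\pi_k\to\int c\,g(x)\,d\pi_\infty.$$
The second term is treated in the same way. Letting $\Lambda\uparrow\infty$ proves (11) for $W$ and $\pi_\infty$. ∎

## 7. Non-compact supports

**Proposition 8.** *Assume $\mathsf{wTCD}^e_p(K,N)$. Let $\pi$ be a chronological optimal coupling of finite-entropy probabilities $\mu_0,\mu_1$, with $\int\tau^2d\pi<\infty$. Suppose there are a continuous $V\ge0$ with $\int e^{-V}dm<\infty$, and functions $a\in L^1(\mu_0)$ and $b\in L^1(\mu_1)$ with values in $[0,\infty]$, such that*
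$$V(z)\le a(x)+b(y)\qquad\text{whenever }x\le z\le y.$$
*Then some $\ell_p$-geodesic from $\mu_0$ to $\mu_1$ satisfies (1).*

The condition on $V$ plays the role of the second-moment condition in the metric theory. It holds with $V=0$ when $m(X)<\infty$.

*Proof.* In the definition of a flow, replace compact support by finiteness of $\ell_p$. Lemmas 1 and 3 and splicing remain valid.

Consider flows whose endpoint laws are bounded by $2\mu_0$ and $2\mu_1$. Their marginals are tight, since $Z_t\in J(C)$ whenever $Z_0,Z_1\in C$. The variables $V(Z_t)\le a(Z_0)+b(Z_1)$ are uniformly integrable. If $n$ is the normalization of $e^{-V}m$, then
$$\operatorname{Ent}(\mu|m)=\operatorname{Ent}(\mu|n)-\int V\,d\mu+\text{const}.$$
So entropy is bounded below and lower semicontinuous on these marginals.

Condition $\pi$ on compact sets of mass tending to $1$, apply Proposition 5, and take a cluster point. By (4), this is a good flow with speed law $\tau_\#\pi$. Thus Step 2 of Proposition 5 holds for $\pi$.

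The same argument applies to any segment $(Z_s,Z_t)$, with finite endpoint entropies, of a flow from $\mu_0$ to $\mu_1$ with speed law $\tau_\#\pi$. For this, replace $a$ and $b$ by $\mathbb E[a(Z_0)\,|\,Z_s=x]$ and $\mathbb E[b(Z_1)\,|\,Z_t=y]$, set to $+\infty$ on exceptional null sets. Step 3 of Proposition 5 now applies unchanged. ∎

## References

1. M. Braun, *Rényi's entropy on Lorentzian spaces. Timelike curvature-dimension conditions*, J. Math. Pures Appl. 177 (2023); arXiv:2206.13005.
2. M. Braun, *Good geodesics satisfying the timelike curvature-dimension condition*, arXiv:2205.06950.
3. M. Braun, R. J. McCann, *Causal convergence conditions through variable timelike Ricci curvature bounds*, arXiv:2312.17158.
4. M. Braun, C. Sämann, *Gromov's reconstruction theorem and measured Gromov–Hausdorff convergence in Lorentzian geometry*, arXiv:2506.10852.
5. F. Cavalletti, A. Mondino, *Optimal transport in Lorentzian synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications*, Camb. J. Math. 12 (2024); arXiv:2004.08934.
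6. F. Cavalletti, A. Mondino, *A review of Lorentzian synthetic theory of timelike Ricci curvature bounds*, Gen. Relativ. Gravit. 54 (2022); arXiv:2204.13330.
7. M. Erbar, K. Kuwada, K.-T. Sturm, *On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces*, Invent. Math. 201 (2015).
8. A. Greven, P. Pfaffelhuber, A. Winter, *Convergence in distribution of random metric measure spaces*, Probab. Theory Related Fields 145 (2009).
9. C. Ketterer, *Convergence of Lorentzian spaces and curvature bounds for generalized cones*, arXiv:2605.11271.
10. D. Matthes, B. Söllner, *Discretization of flux-limited gradient flows: Γ-convergence and numerical schemes*, arXiv:1910.09843.
11. R. J. McCann, *Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity*, Camb. J. Math. 8 (2020).
12. A. Mondino, V. Ryborz, C. Sämann, *Stability of synthetic timelike Ricci bounds under $C^0$-limits and applications to impulsive gravitational waves*, arXiv:2605.03172.
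13. T. Rajala, *Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm*, J. Funct. Anal. 263 (2012).
14. K.-T. Sturm, *On the geometry of metric measure spaces I*, Acta Math. 196 (2006).
15. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
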